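\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}

\renewcommand{\mod}{\mathrm{mod}\,}
\newcommand{\add}{\mathrm{add}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}[1]{\widetilde{#1}}

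\begin{document}


\title[Upper cluster structures for open Richardson varieties]
{On upper cluster structures for open Richardson varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Keller proved that the coordinate ring of an open Richardson variety of
simply laced type is the upper cluster algebra of M\'enard's seed. We deduce this
from Leclerc's description of the ring and the multiplication formula of
Geiss--Leclerc--Schr\"oer, by an induction and a unique factorization argument.
The proof applies to every cluster-tilting object of Leclerc's category and also
determines the upper cluster algebra with non invertible coefficients.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

An open Richardson variety $\cR_{v,w}$ is the intersection of a Schubert cell with
an opposite Schubert cell. These varieties go back to the work of Kazhdan--Lusztig
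\cite{KL79} and Deodhar \cite{Deodhar85}. In simply laced type, Leclerc
\cite{Leclerc16} attached to $\cR_{v,w}$ a category $\cc_{v,w}$ of modules over
the preprojective algebra, obtained from it a cluster subalgebra of
$\C[\cR_{v,w}]$, and conjectured that the two algebras are equal. M\'enard
\cite{Menard22} then constructed a cluster-tilting object of $\cc_{v,w}$ by an
explicit sequence of mutations, and Cao--Keller \cite[section~5]{CaoKeller22}
proved that its upper cluster algebra is $\C[\cR_{v,w}]$.

This note gives a short proof of their theorem, valid for all cluster-tilting
objects of $\cc_{v,w}$ (Theorem~\ref{thm:main}). Leclerc writes $\C[\cR_{v,w}]$ as
a localization of a ring of invariants $R$, which is spanned by cluster characters.
An induction on the dimension of an extension group shows that $R$ lies between
the cluster algebra and the upper cluster algebra. Moreover, $R$ is factorial.
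We then observe that the only factorial ring which can lie between these two
algebras is the upper cluster algebra itself.

Cao--Keller also start from Leclerc's description. For one inclusion, they use a
second cluster character \cite{FuKeller10}, its comparison with the first
\cite{GLS12}, a theorem of Plamondon \cite{Plamondon13}, and the starfish lemma for
exchange matrices of full rank \cite{BFZ05}. For the other, they obtain a reddening
sequence from M\'enard's mutations and a theorem of Muller \cite{Muller16}, and then
apply Qin's theorem on generic bases \cite{Qin19}. None of these results is needed
here. The other approaches known to us work with particular seeds:
\begin{itemize}
\item[-] Casals--Gorsky--Gorsky--Le--Shen--Simental \cite{CGGLSS25} and
Galashin--Lam--Sherman-Bennett \cite{GLSB23} construct cluster structures on braid
varieties. The former identify M\'enard's seed with the seed of a weave and so obtain
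the stronger statement that its cluster algebra equals $\C[\cR_{v,w}]$.
\item[-] Serhiyenko--Sherman-Bennett \cite{SSB24} prove Leclerc's conjecture in
type $A$ by a comparison with Ingermanson's seed.
\item[-] Bao--Ye \cite{BaoYe25} obtain upper cluster structures in symmetrizable
Kac--Moody type from a generalization of M\'enard's mutation sequence.
\item[-] Bi \cite{Bi26} identifies M\'enard's seed with Leclerc's, using quiver
Hecke algebras.
\end{itemize}

Both steps of our argument have antecedents. The induction in
Proposition~\ref{prop:laurent} is the one by which Fei \cite[Lemma~1.3]{Fei26} shows
that a cluster character is determined by its values on a cluster-tilting object.
He attributes the method to Assem--Dupont--Schiffler \cite[Theorem~6.13]{ADS14} and
Keller--Plamondon--Qin \cite[Theorem~4.1]{KPQ23}. Proposition~\ref{prop:factorial}
is a variant of the theorem of Geiss--Leclerc--Schr\"oer \cite{GLS13} that a
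factorial cluster algebra equals its upper cluster algebra, and its proof adapts
their computation of the units of a cluster algebra. Our contribution is to notice
that these two arguments together suffice. Both are given in full below.

\section{Open Richardson varieties}
\label{s:richardson}

We follow the conventions of \cite{Leclerc16}. Let $G$ be a simple, simply connected
complex algebraic group whose Dynkin diagram $\Delta$ is simply laced, with vertex
set $I$. Fix opposite Borel subgroups $B$ and $B^-$, with unipotent radicals $N$ and
$N^-$. Let $W$ be the Weyl group and $w_0$ its longest element. Throughout, we fix
$v\leq w$ in the Bruhat order of $W$. The {\em open Richardson variety} $\cR_{v,w}$
is the image of $B^-vB\cap B^-wB^-$ in the flag variety $B^-\backslash G$.

The unipotent groups $N$, $N(v)=N\cap v^{-1}N^-v$ and $N'(w)=N\cap w^{-1}Nw$ are
isomorphic to affine spaces. Put
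\[
\C[N]^{v,w}=\{f\in\C[N] \mid f(n_1yn_2)=f(y)
\text{ for all } n_1\in N(v),\ y\in N,\ n_2\in N'(w)\}.
\]
This algebra contains the non zero product of generalized minors
\[
D_{v,w}=\prod_{i\in I}\Delta_{v^{-1}(\varpi_i),\,w^{-1}(\varpi_i)}.
\]
By \cite[section~2]{Leclerc16}, there is a canonical isomorphism
\begin{equation}\label{eq:loc}
\C[N]^{v,w}[D_{v,w}^{-1}]\iso\C[\cR_{v,w}].
\end{equation}
(Leclerc inverts the irreducible factors of $D_{v,w}$, which amounts to the same.)
For example, let $G=Sl_3(\C)$, $v=e$ and $w=w_0$. Then $\C[N]^{v,w}=\C[N]$ is the
polynomial ring in the matrix entries $y_{12}$, $y_{13}$, $y_{23}$, and we have
$D_{v,w}=y_{13}(y_{12}y_{23}-y_{13})$.

The next lemma is a standard fact on invariants of unipotent groups.

\begin{lemma}\label{lem:ufd}
The algebra $\C[N]^{v,w}$ is factorial.
\end{lemma}

\begin{proof}
Since $\C[N]$ is a polynomial ring, it is enough to show that each divisor
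$g\in\C[N]$ of a non zero invariant $f$ is invariant. Let $y\in N$ be such that
$f(y)\neq0$. The polynomial function $(n_1,n_2)\mapsto g(n_1yn_2)$ on the affine
space $N(v)\times N'(w)$ divides the non zero constant $f(y)$, so it is constant.
Such points $y$ are dense in $N$. Hence $g$ is invariant.
\end{proof}

\section{Additive categorification}
\label{s:categorification}

This section lists the published results that we use. Apart from the multiplication
formula for extension groups of dimension greater than one, they all belong to
the framework in which the theorem of Cao--Keller is stated.

\subsection{The cluster character}
Let $\Lambda$ be the preprojective algebra of $\Delta$ over $\C$ and $\mod\Lambda$
its category of finite-dimensional modules. A module $M$ is {\em rigid} if
$\Ext^1(M,M)=0$. By \cite{CrawleyBoevey00}, all $L,M\in\mod\Lambda$ satisfy
\begin{equation}\label{eq:cy}
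\dim\Ext^1(L,M)=\dim\Ext^1(M,L).
\end{equation}
Building on Lusztig's construction \cite{Lusztig00}, Geiss--Leclerc--Schr\"oer
associate a function $\phi(M)\in\C[N]$ with the isomorphism class of each module $M$.

\begin{theorem}[Geiss--Leclerc--Schr\"oer {\cite[section~9]{GLS06}},
{\cite[Theorem~1]{GLS07}}]\label{thm:gls}
Let $L,M\in\mod\Lambda$.
\begin{itemize}
\item[a)] We have $\phi(0)=1$ and $\phi(L\oplus M)=\phi(L)\phi(M)$.
\item[b)] Non isomorphic rigid modules are sent to distinct elements of the dual
semicanonical basis of $\C[N]$.
\item[c)] If $E_\varepsilon$ denotes the middle term of an extension
$\varepsilon$, we have
\[
\dim\Ext^1(L,M)\cdot\phi(L)\phi(M)=
\int_{\P\Ext^1(L,M)}\phi(E_\varepsilon)+\int_{\P\Ext^1(M,L)}\phi(E_\varepsilon).
\]
Each integrand takes finitely many values, and the integral is the sum of these
values weighted by the Euler characteristics of the (constructible) level sets.
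\end{itemize}
\end{theorem}

\subsection{The category $\cc_{v,w}$}
Each $u\in W$ determines a torsion pair $(\cc_u,\cc^u)$ in $\mod\Lambda$, see
\cite[section~3.2]{Leclerc16}. Leclerc's category is $\cc_{v,w}=\cc^v\cap\cc_w$.
It is functorially finite and closed under extensions and direct summands.
An object $P$ of $\cc_{v,w}$ is {\em projective} if $\Ext^1(P,M)=0$ for all
$M\in\cc_{v,w}$. By \eqref{eq:cy}, it is then also injective in $\cc_{v,w}$.
We write $\add M$ for the category of direct summands of finite sums of copies of $M$.

\begin{theorem}[Leclerc {\cite[Lemma~3.15, Proposition~4.2, Theorem~4.5]{Leclerc16}}]
\label{thm:leclerc}\leavevmode
\begin{itemize}
\item[a)] The functions $\phi(M)$, $M\in\cc_{v,w}$, span the vector space
$\C[N]^{v,w}$.
\item[b)] The projective objects of $\cc_{v,w}$ form the category $\add P_{v,w}$ for
a module $P_{v,w}$ with $\phi(P_{v,w})=D_{v,w}$.
\end{itemize}
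\end{theorem}

For the expression of generalized minors as values of $\phi$ which underlies b),
see also \cite[section~6]{GLS08}.

\subsection{Seeds}\label{ss:seeds}
An object $T$ of $\cc_{v,w}$ is {\em cluster-tilting} if
\[
\add T=\{M\in\cc_{v,w}\mid \Ext^1(T,M)=0\}.
\]
In particular, $T$ is rigid and $\add T$ contains the projective objects. We always
assume $T$ basic and write $T=T_1\oplus\cdots\oplus T_m$, where the $T_i$ are
indecomposable and $T_i$ is projective if and only if $i>n$. Let $Q(T)$ be the quiver
of $\End(T)$, in which we freeze the vertices $i>n$ and discard the arrows between
them. The two main examples are Leclerc's object $T_{v,\ol{w}}$ \cite{Leclerc16} and
M\'enard's object $M_{v,\ol{w}}$ \cite{Menard22}, each of which is built from a
reduced expression $\ol{w}$ of $w$. Their constructions play no role below.

\begin{theorem}[Buan--Iyama--Reiten--Scott {\cite[Theorem~I.3.1]{BIRS09}}]
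\label{thm:birs}
The category $\cc_{v,w}$ has a cluster structure. Thus, for each cluster-tilting
object $T$, the quiver $Q(T)$ has neither loops nor $2$-cycles, and for each
$k\leq n$, there is a non projective indecomposable $T_k'\not\cong T_k$ such that
\begin{itemize}
\item[a)] the object $(T/T_k)\oplus T_k'$ is cluster-tilting and its quiver is the
mutation $\mu_kQ(T)$;
\item[b)] the space $\Ext^1(T_k,T_k')$ is one-dimensional, and the middle terms of
the two non split extensions between $T_k$ and $T_k'$ are
$\bigoplus_{i\to k}T_i$ and $\bigoplus_{k\to j}T_j$.
\end{itemize}
\end{theorem}

The statement on the dimension is the usual consequence of the absence of a loop
at $k$: the exchange sequence identifies $\Ext^1(T_k,T_k')$ with $\End(T_k)$ modulo
the maps factoring through $\add(T/T_k)$.

By parts a) and b) of Theorem~\ref{thm:gls}, the monomials in the $\phi(T_i)$ are
linearly independent. So the $\phi(T_i)$ are algebraically independent and
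$t(T)=(Q(T),(\phi(T_i)))$ is a seed. For the pair $(T_k,T_k')$, the formula in
Theorem~\ref{thm:gls}~c) is the exchange relation
\[
\phi(T_k)\phi(T_k')=\prod_{i\to k}\phi(T_i)+\prod_{k\to j}\phi(T_j).
\]
Hence {\em every seed obtained from $t(T)$ by iterated mutation is of the form
$t(T')$ for a cluster-tilting object $T'$ of $\cc_{v,w}$}. In the example of
section~\ref{s:richardson}, the two simple modules are exchanged, and the relation
reads $y_{12}\,y_{23}=y_{13}+(y_{12}y_{23}-y_{13})$.

\section{Laurent expansions and factorial subalgebras}
\label{s:two}

\begin{proposition}\label{prop:laurent}
Let $T$ be a cluster-tilting object of $\cc_{v,w}$ and put $x_i=\phi(T_i)$. For each
$M\in\cc_{v,w}$, we have
\[
\phi(M)\in\C[x_1^{\pm1},\ldots,x_n^{\pm1},x_{n+1},\ldots,x_m].
\]
\end{proposition}

\begin{proof}
We use induction on $e(M)=\dim\Ext^1(T,M)=\dim\Ext^1(M,T)$. If $e(M)=0$, then $M$
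lies in $\add T$ and $\phi(M)$ is a monomial in the $x_i$. Otherwise, choose $k$ with
$\Ext^1(T_k,M)\neq0$. Then $T_k$ is not projective, so $k\leq n$. By
Theorem~\ref{thm:gls}~c), the product $x_k\phi(M)$ is a linear combination of
functions $\phi(E)$, where $E$ is the middle term of a non split exact sequence
\[
0\to M\to E\to T_k\to0\qquad\text{or}\qquad 0\to T_k\to E\to M\to0.
\]
These modules $E$ belong to $\cc_{v,w}$, so it suffices to check that $e(E)<e(M)$.
Since $T$ is rigid, we have, respectively, an exact sequence
\begin{gather*}
\Hom(T,T_k)\xrightarrow{\ \delta\ }\Ext^1(T,M)\to\Ext^1(T,E)\to0\qquad\text{or}\\
\Hom(T_k,T)\xrightarrow{\ \delta\ }\Ext^1(M,T)\to\Ext^1(E,T)\to0.
\end{gather*}
The map $\delta$ sends the projection $T\to T_k$, respectively the inclusion
$T_k\to T$, to an element whose $k$th component is the class of the given extension.
Thus $\delta\neq0$ and $e(E)<e(M)$.
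\end{proof}

Now let $Q$ be any ice quiver without loops or $2$-cycles, with non frozen vertices
$1,\ldots,n$ and frozen vertices $n+1,\ldots,m$. Let $t_0=(Q,(x_i))$ be the initial
seed and put $z=x_{n+1}\cdots x_m$. For a seed $t$ mutation-equivalent to $t_0$,
let $\cl(t)$ be the algebra of complex Laurent polynomials in the $m$ variables of
$t$. Let $\cl^+(t)$ be its subalgebra in which the frozen variables have non negative
exponents. The upper cluster algebras with invertible and with non invertible
coefficients are
\[
\cu(Q)=\bigcap_t\cl(t)\qquad\text{and}\qquad\cu^+(Q)=\bigcap_t\cl^+(t).
\]
The cluster algebra $\ca^+(Q)$ is generated by the variables of all the seeds $t$,
including the frozen ones, and we put $\ca(Q)=\ca^+(Q)[z^{-1}]$.

\begin{proposition}\label{prop:factorial}
Let $R$ be a factorial algebra such that $\ca^+(Q)\subseteq R\subseteq\cu^+(Q)$. Then
\[
\cu^+(Q)=R\qquad\text{and}\qquad\cu(Q)=R[z^{-1}].
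\]
\end{proposition}

\begin{proof}
Clearly $R[z^{-1}]\subseteq\cu(Q)$. Let $f$ be a non zero element of $\cu(Q)$. Since
$R$ contains the $x_i$, we can write $f=a/b$ with $a$ and $b$ coprime in $R$. For each
seed $t$, there is a monomial $u$ in the variables of $t$ such that $uf$ is a
polynomial in these variables, and hence lies in $R$. By factoriality, $b$ divides
$u$ in $R$. As $R\subseteq\cl(t)$, it follows that {\em $b$ is a unit of $\cl(t)$ for
every $t$}. Taking $t=t_0$, we get
\[
b=\lambda\,x_1^{d_1}\cdots x_m^{d_m},\qquad\lambda\in\C^\times,\quad d_i\in\mathbb{Z}.
\]

Suppose that $d_k\neq0$ for some $k\leq n$. The exchange relation at $k$ has the form
$x_kx_k'=p+q$, where $p$ and $q$ are monomials without common factor in the $x_i$,
$i\neq k$. In $\cl(\mu_kt_0)$, the elements $b$, $x_k'$ and $x_i$, $i\neq k$, are
units. Therefore so are $x_k$ and $p+q$. This forces $p=q$, so that $p=q=1$ and
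$x_k^{-1}=x_k'/2$ lies in $R$. Thus, in all cases, $b$ is the product of a unit of $R$
with $x_{n+1}^{d_{n+1}}\cdots x_m^{d_m}$. Hence $f\in R[z^{-1}]$.

If moreover $f\in\cu^+(Q)$, then for $t=t_0$ we may choose $u$ free of frozen
variables. Then $b$ is a unit of $\cl^+(t_0)$, so $d_i=0$ for $i>n$. Hence $b$ is a
unit of $R$ and $f\in R$.
\end{proof}

\section{Upper cluster structure}
\label{s:main}

\begin{theorem}\label{thm:main}
Let $T$ be any cluster-tilting object of $\cc_{v,w}$. The assignment
$x_i\mapsto\phi(T_i)$ induces a commutative square
\[
\begin{tikzcd}
\cu^+(Q(T)) \ar[d] \ar[r,"\sim","\tilde{\phi}"'] & \C[N]^{v,w} \ar[d]\\
\cu(Q(T)) \ar[r,"\sim","\tilde{\phi}_{loc}"'] & \C[\cR_{v,w}]
\end{tikzcd}
\]
whose vertical arrows are the canonical maps and whose horizontal arrows are
both isomorphisms.
\end{theorem}

\begin{remark}
The theorem of Cao--Keller \cite[section~5]{CaoKeller22} states that for
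$T=M_{v,\ol{w}}$, this square exists and its bottom arrow is an isomorphism.
They leave open the case $T=T_{v,\ol{w}}$, which Theorem~\ref{thm:main} covers without
any comparison between the two objects. We do not assume that $T$ is
mutation-equivalent to either of them.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Q=Q(T)$ and $R=\C[N]^{v,w}$. The $\phi(T_i)$ being algebraically independent, we
identify $x_i$ with $\phi(T_i)$ and view $\C(x_1,\ldots,x_m)$ as a subfield of $\C(N)$.
By section~\ref{ss:seeds}, each seed $t$ mutation-equivalent to $t(T)$ comes from a
cluster-tilting object $T'$. By Theorem~\ref{thm:leclerc}~a), the variables of $t$
lie in $R$. By the same theorem and Proposition~\ref{prop:laurent} applied to $T'$,
we have $R\subseteq\cl^+(t)$. Thus
\[
\ca^+(Q)\subseteq R\subseteq\cu^+(Q).
\]
Lemma~\ref{lem:ufd} and Proposition~\ref{prop:factorial} now give $\cu^+(Q)=R$ and
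$\cu(Q)=R[z^{-1}]$. By Theorem~\ref{thm:leclerc}~b), the function $D_{v,w}$ is a
monomial in $x_{n+1},\ldots,x_m$ in which each of these variables occurs. So
$R[z^{-1}]=R[D_{v,w}^{-1}]$, which is $\C[\cR_{v,w}]$ by \eqref{eq:loc}. Under these
identifications, both vertical arrows are the inclusion of $R$ into $R[z^{-1}]$, so
the square commutes.
\end{proof}

\section{Comparison with the cluster algebra}
\label{s:cluster}

The proof above does not show that the cluster algebra equals the upper cluster
algebra. With invertible coefficients and for M\'enard's seed, this equality is
proved in \cite{CGGLSS25}. For an arbitrary cluster-tilting object and non invertible
coefficients, we obtain the following criterion.

\begin{corollary}
Let $T$ be a cluster-tilting object of $\cc_{v,w}$. We have
$\ca^+(Q(T))=\C[N]^{v,w}$ if and only if $\ca^+(Q(T))$ is factorial. In this case,
we also have $\ca(Q(T))=\C[\cR_{v,w}]$.
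\end{corollary}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:ufd}. If it holds, we apply
Proposition~\ref{prop:factorial} to $R=\ca^+(Q(T))$ and conclude by
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
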